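\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Scattering outside a planar star--shaped obstacle]
{A short proof of scattering for NLS outside a planar star--shaped obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Planchon and Vega on energy
scattering for the defocusing Schr\"odinger equation outside a smooth
star--shaped obstacle in the plane. It uses the ordinary virial identity with
two radial multipliers, and no boundary term has to be estimated. The argument
covers every power $p>3$.
\end{abstract}

\maketitle

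\section{Introduction and main results.}

Consider the Dirichlet problem
\begin{equation}\label{nls}
\left\{\begin{array}{rcl}
i\partial_tu+\Delta u&=&\kappa|u|^{p-1}u\quad\text{in }\Omega=\R^2\setminus\Sigma,
\qquad\kappa\in\{0,1\},\quad p>3,\\
u|_{\partial\Omega}&=&0,\\
u(0)&=&u_0\in H^1_0(\Omega).
\end{array}\right.
\end{equation}
The obstacle $\Sigma$ is the closure of a bounded smooth domain, and it is
star--shaped about a point which we take as the origin. If $\nu$ is the unit
normal pointing out of $\Omega$, we thus have
\begin{equation}\label{star}
x\cdot\nu\le0\quad\text{on }\partial\Omega .
\end{equation}
Equality is allowed, and the origin may lie on $\partial\Omega$.

Without an obstacle, scattering in the energy space is due to Ginibre and Velo
\cite{GV85} in dimension at least three, and to Nakanishi \cite{N} in
dimensions one and two, where the bilaplacian term in the Morawetz inequality
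of \cite{LS} is unfavourable. Shorter proofs came from the interaction
inequality of \cite{CKSTT} and its low dimensional versions \cite{CGT,PV09}.
These inequalities average the Morawetz multiplier over all centres. An
obstacle is not star--shaped about every centre, so they produce boundary
terms of no definite sign.

Planchon and Vega \cite{PV} overcame this and proved scattering for
\eqref{nls} when $p\ge5$. They add two bilinear identities to obtain a partial
cancellation on the boundary, and they control what is left by a Morawetz
estimate for $u(x)u(y)$ in four dimensions. A further trace estimate, based on
angular vector fields, is needed when \eqref{star} is not strict. Their
Strichartz estimate then comes from Littlewood--Paley theory on $\Omega$. Abou
Shakra \cite{AS} reached $p>4$ by combining their space--time bound with the
Strichartz estimates of Blair, Smith and Sogge \cite{BSS}, and also treated
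certain almost star--shaped obstacles.

We shall use only multipliers that are nonnegative multiples of $x$, so that
\eqref{star} lets us discard every boundary term. Functions on $\Omega$ are
extended by zero, $r=|x|$, $\|\cdot\|_m$ is the $L^m$ norm in space, and
$$
M=\|u\|_2^2,\qquad
E=\frac12\|\nabla u\|_2^2+\frac{\kappa}{p+1}\|u\|_{p+1}^{p+1}
$$
are the mass and the energy. The main point is to weight the Morawetz
multiplier by the \emph{square root of the enclosed mass}:
\begin{equation}\label{mult}
V(t,x)=\Big(\frac1\pi\int_{|y|<|x|}|u(t,y)|^2\,dy\Big)^{1/2}\frac{x}{|x|}.
\end{equation}
For this field the bilaplacian term is a sum of squares plus an exact
derivative. Although $V$ singles out the origin, the resulting estimate is
uniform in space.

\begin{theorem}\label{Tmor}
Let $\kappa=1$, $u_0\in C_c^\infty(\Omega)$, and let $u$ be the $H^2$ solution
of \eqref{nls} on its maximal interval $I$. Put
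$\mu(t)=\sup_B\int_B|u(t,x)|\,dx$, where $B$ ranges over all discs of radius
one. Then
$$
\int_I\mu(t)^{p+3}\,dt\le CM^{3/2}E^{1/2}.
$$
\end{theorem}

Let $\Delta_\Omega$ be the Dirichlet Laplacian, $U(t)=e^{it\Delta_\Omega}$ and
$S_\tau=e^{\tau\Delta_\Omega}$. For $p\ge5$ the next statement is the main
theorem of \cite{PV}.

\begin{theorem}\label{Tmain}
Let $\kappa=1$ and $p>3$. For every $u_0\in H^1_0(\Omega)$, problem
\eqref{nls} has a unique solution
$$
u\in C(\R;H^1_0(\Omega))\cap L^{p-1}(\R;L^\infty(\Omega)),
$$
and its $L^{p-1}_tL^\infty_x$ norm is bounded in terms of $p$, $\Omega$ and
$\|u_0\|_{H^1}$. There are unique $u_\pm\in H^1_0(\Omega)$ for which
$$
\lim_{t\to\pm\infty}\|u(t)-U(t)u_\pm\|_{H^1}=0.
$$
\end{theorem}

Besides Theorem \ref{Tmor}, the proof needs one linear estimate. We get it
from the multiplier $V=x$ and a comparison with the flow on $\R^2$.

\begin{theorem}\label{Tlin}
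Let $2<q<\infty$. For $f\in H^1_0(\Omega)$ and $0<\tau\le1$,
\begin{align}
\|U(t)f\|_{L^q(\R;L^\infty)}&\le C\|f\|_{H^1},\label{lin1}\\
\|(1-S_\tau)U(t)f\|_{L^q(\R;L^\infty)}&\le C\tau^{\frac1{2q}}\|f\|_{H^1},
\label{lin2}
\end{align}
where $C$ depends only on $q$ and $\Omega$.
\end{theorem}

\begin{remark}
The multiplier \eqref{mult} has several relatives. On the line, the
interaction inequality of \cite{CGT,PV09} amounts to using the cumulative mass
itself as a multiplier. Multipliers built nonlinearly from a cumulative mass
appear in the recent blow--up argument of Yang \cite{Y}. Also, \eqref{mult} is
the optimal transport map from the angular average of $|u|^2$ to Lebesgue
measure on a disc, and testing conservation laws against transport maps is an
idea used by Serre \cite{S}. We have not found \eqref{mult}, or the range
$3<p\le4$ of Theorem \ref{Tmain}, in the literature on NLS.
\end{remark}

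\begin{remark}
The ideas behind Theorem \ref{Tlin} are older. Lemma \ref{Ldec} below is the
pseudoconformal law of Ginibre and Velo \cite{GV79}; for decay outside
star--shaped obstacles see Yao \cite{Yao} and Hayashi \cite{H}. Cutting off
and comparing with the free flow is the method of \cite{ST,BGT}, and
\eqref{lin2} reflects the same loss of $1/q$ derivatives as the estimates of
Burq, G\'erard and Tzvetkov \cite{BGT}. Here the cutoff is applied to the free
solution, which makes resolvent and smoothing estimates on $\Omega$
unnecessary.
\end{remark}

Section \ref{S2} starts from the virial inequality, deduces Theorems
\ref{Tmor} and \ref{Tlin} from it, and ends with the proof of Theorem
\ref{Tmain}.

\section{Proofs.}\label{S2}

We use the Gagliardo--Nirenberg and Hardy--Littlewood--Sobolev inequalities
and three other classical facts. The first two concern the free solution
$w=e^{it\Delta}f$ on $\R^2$:
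\begin{align}
\|w\|_{L^q(\R;L^m)}&\le C\|f\|_{H^s},
&&2<q,m<\infty,\quad s=1-\tfrac2q-\tfrac2m\ge0,\label{str}\\
\|\nabla w\|_{L^2(\R\times B)}&\le C_B\|f\|_{H^{1/2}},
&&B\text{ any disc}.\label{kato}
\end{align}
These are the Strichartz estimate \cite[Theorem 2.3.3]{C} followed by Sobolev
embedding, and the local smoothing estimate \cite{KPV}. The third is that, by
the maximum principle, the kernel of $S_\tau$ lies between $0$ and
$(4\pi\tau)^{-1}e^{-|x-y|^2/4\tau}$. Hence, for $0<\tau\le1$ and with $B$
ranging over unit discs,
\begin{equation}\label{heat}
\|S_\tau f\|_\infty\le C\tau^{-1/m}\|f\|_m,\qquad
\|S_\tau f\|_\infty\le C\tau^{-1}\sup_B\int_B|f|.
\end{equation}

All computations are made on $H^2$ solutions, whose elementary theory we
recall (compare \cite{BG}). The group $U(t)$ is unitary on $L^2$, on $H^1_0$,
and on $D=H^2(\Omega)\cap H^1_0(\Omega)$ with the graph norm. The function
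$F(z)=|z|^{p-1}z$ is $C^3$. Since $D\subset L^\infty$ and
$\|\nabla f\|_4^2\le C\|f\|_\infty\|f\|_{H^2}$, the map $F:D\to D$ is
Lipschitz on bounded sets, and
\begin{equation}\label{tame}
\|F(f)\|_{H^l(\Omega)}\le C\|f\|_\infty^{p-1}\|f\|_{H^l(\Omega)},\qquad l=1,2.
\end{equation}
For $u_0\in C_c^\infty(\Omega)$, a contraction argument in $D$ applied to
\begin{equation}\label{duh}
u(t)=U(t)u_0-i\kappa\int_0^tU(t-s)F(u(s))\,ds
\end{equation}
gives a maximal solution $u\in C(I;D)\cap C^1(I;L^2)$. We call such solutions
\emph{regular}. By \eqref{tame} and Gronwall's lemma, $I=\R$ if
$\int_I\|u\|_\infty^{p-1}dt<\infty$.

Regular solutions conserve $M$ and $E$. As $\bar u\nabla u\in H^1_0(\Omega)$,
the identity
\begin{equation}\label{mass}
\partial_t|u|^2=-2\dv\im(\bar u\nabla u)
\end{equation}
holds on all of $\R^2$. Testing it against $\min(r,L)^2$ shows that
$\|\min(r,L)u\|_2$ has Lipschitz constant at most $2\sqrt{2E}$ in $t$. Letting
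$L\to\infty$, we see that $\|xu(t)\|_2$ is locally bounded and that
\begin{equation}\label{var}
\|xu(t)\|_2^2=\|xu_0\|_2^2+4\int_0^t\im\int\bar u\,x\cdot\nabla u\,dx\,ds.
\end{equation}

The following lemma is the usual virial identity with its boundary term
dropped.

\begin{lemma}\label{Lvir}
Let $u$ be regular, let $\beta=\beta(t,r)\ge0$, and put
$\alpha=\partial_r(r\beta)$. Suppose that
$\alpha,\beta\in C(I;L^\infty(\R^2))$ and that $\nabla\alpha$, $\nabla\beta$
and $r\partial_t\beta$ belong to $C(I;L^2(\R^2))$. Then
$P(t)=\im\int\beta\,\bar u\,x\cdot\nabla u\,dx$ satisfies, for $t_1<t_2$ in
$I$,
\begin{multline}\label{vir}
P(t_2)-P(t_1)\ge\int_{t_1}^{t_2}\!\!\int
\Big(2\alpha|\partial_ru|^2+r\,\partial_t\beta\,\im(\bar u\,\partial_ru)\\
+\frac12\nabla(\alpha+\beta)\cdot\nabla|u|^2
+\kappa\frac{p-1}{p+1}(\alpha+\beta)|u|^{p+1}\Big)dx\,dt.
\end{multline}
\end{lemma}

\begin{proof}
The field $V=\beta x$ has a symmetric differential, with radial eigenvalue
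$\alpha$ and tangential eigenvalue $\beta$. Thus $V$ is Lipschitz in $x$ and
$\dv V=\alpha+\beta$. Let $W=\zeta(x/L)V$, where
$0\le\zeta\in C_c^\infty(\R^2)$ equals one near the origin. The operator
$2W\cdot\nabla+\dv W$ is antisymmetric on $H^1_0$, so the equation gives
\begin{multline*}
\frac d{dt}\im\int\bar u\,W\cdot\nabla u
=\im\int\bar u\,\partial_tW\cdot\nabla u\\
+\re\int_\Omega\big(\kappa\overline{F(u)}-\Delta\bar u\big)
(2W\cdot\nabla u+u\dv W).
\end{multline*}
We integrate by parts, using $u=0$ and $\nabla u=\nu\,\partial_\nu u$ on
$\partial\Omega$. The last term becomes
\begin{multline*}
\int\Big(2\re\sum_{k,l}\partial_kW_l\,\partial_k\bar u\,\partial_lu
+\frac12\nabla\dv W\cdot\nabla|u|^2
+\kappa\frac{p-1}{p+1}|u|^{p+1}\dv W\Big)\\
-\int_{\partial\Omega}(W\cdot\nu)|\partial_\nu u|^2 .
\end{multline*}
The boundary contribution is nonnegative by \eqref{star}. Drop it, integrate
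in time, and let $L\to\infty$. The limit is justified by dominated
convergence: $DW\to DV$ boundedly,
$\nabla\dv W=\zeta(x/L)\nabla\dv V+O(1/L)$, and, locally uniformly in time,
$xu\in L^2$ and $\bar u\nabla u\in L^1\cap L^2$. Finally drop the tangential
term $2\beta(|\nabla u|^2-|\partial_ru|^2)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmor}]
We may assume $M>0$. Write $\langle g\rangle(r)$ for the mean of $g$ over the
circle $|x|=r$, and a prime for $\partial_r$. Set $n=\langle|u|^2\rangle$ and
$j=\langle\im(\bar u\,\partial_ru)\rangle$. For $\varepsilon>0$ define
$\beta>0$ by
\begin{equation}\label{beta}
\beta^2=\varepsilon+\frac1{\pi r^2}\int_{|y|<r}|u|^2dy
=\varepsilon+2\int_0^1n(\lambda r)\,\lambda\,d\lambda ,
\end{equation}
so that $\beta x$ is a regularization of \eqref{mult}. Let
$\alpha=(r\beta)'$. Differentiating $r^2\beta^2$ in $r$, and in $t$ by means
of \eqref{mass}, we find
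\begin{equation}\label{rel}
\alpha\beta=\varepsilon+n,\qquad r\,\partial_t\beta=-2j/\beta.
\end{equation}
As functions on $\R^2$, we have $n\in C(I;L^\infty)$ and
$\nabla n,\,j\in C(I;L^2)$. Dilations preserve $\|n\|_\infty$ and
$\|\nabla n\|_2$, and $\beta\ge\sqrt\varepsilon$. Hence \eqref{beta} and
\eqref{rel} show that Lemma \ref{Lvir} applies. They also show that $\alpha$
and $\beta$ are positive and continuous in $r\ge0$, and are equal at $r=0$.

The first two terms in \eqref{vir} have circular mean
$2\alpha\langle|\partial_ru|^2\rangle-2j^2/\beta$. This is nonnegative, because
$$
j^2\le n\langle|\partial_ru|^2\rangle\le\alpha\beta\langle|\partial_ru|^2\rangle .
$$

The third is the bilaplacian term. By \eqref{rel}, its integral in $x$ equals
$\pi\int_0^\infty r(\alpha+\beta)'(\alpha\beta)'dr$. Put
$$
Q=\tfrac13(\alpha-\beta)^2(\alpha+2\beta)
=\tfrac13\alpha^3-\alpha\beta^2+\tfrac23\beta^3 .
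$$
Since $\alpha-\beta=r\beta'$, we have
$Q'=r(\alpha+\beta)\alpha'\beta'-2r\beta(\beta')^2$, and therefore
\begin{equation}\label{key}
r(\alpha+\beta)'(\alpha\beta)'
=r\beta(\alpha')^2+r(\alpha+2\beta)(\beta')^2+Q'.
\end{equation}
As $Q(0)=0$ and $Q\ge0$, the integral of \eqref{key} is nonnegative too.

It follows that
$$
\frac{p-1}{p+1}\int_{t_1}^{t_2}\!\!\int\alpha|u|^{p+1}dx\,dt\le P(t_2)-P(t_1).
$$
From $r^2\beta^2\le\varepsilon r^2+M$ and \eqref{rel} we get
$$
\alpha\ge\frac{rn}{(\varepsilon r^2+M)^{1/2}},\qquad
|P(t)|\le\big(\varepsilon\|xu(t)\|_2^2+M^2\big)^{1/2}(2E)^{1/2}.
$$
Let $\varepsilon\to0$, and then let $[t_1,t_2]$ exhaust $I$. With $d\sigma$
denoting arc length, monotone convergence gives
\begin{equation}\label{circ}
\int_I\int_0^\infty\Big(\int_{|x|=r}|u|^2d\sigma\Big)
\Big(\int_{|x|=r}|u|^{p+1}d\sigma\Big)dr\,dt\le CM^{3/2}E^{1/2}.
\end{equation}

Given $t$ and a unit disc $B$, let $h(r)=\int_{B\cap\{|x|=r\}}|u|\,d\sigma$.
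The arc of integration has length at most $2\pi$, so by H\"older's inequality
$h^{p+3}$ is at most a constant times the integrand of \eqref{circ}. Moreover
$h$ vanishes outside an interval of length two, whence
$$
\Big(\int_B|u|\,dx\Big)^{p+3}=\Big(\int h\,dr\Big)^{p+3}\le C\int h^{p+3}dr.
$$
The constants do not depend on $B$. Take the supremum over $B$, integrate in
$t$ and use \eqref{circ}.
\end{proof}

We turn to the linear flow, beginning with localized data.

\begin{lemma}\label{Ldec}
If $g\in C_c^\infty(\Omega)$ is supported in $\{|x|\le R\}$ and $2<m<\infty$,
then
$$
\|U(t)g\|_m\le C(R/|t|)^{1-2/m}\|g\|_2 .
$$
\end{lemma}

\begin{proof}
By conjugation we may take $t>0$. Apply Lemma \ref{Lvir} to $u=U(t)g$, with
$\kappa=0$ and $\alpha=\beta=1$. Since $\|\nabla u\|_2$ is constant, it gives
$P(s)\le P(t)-2(t-s)\|\nabla u\|_2^2$ for $0\le s\le t$. Inserting this in
\eqref{var}, we obtain
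$$
\|(x+2it\nabla)u(t)\|_2^2
=\|xu(t)\|_2^2-4tP(t)+4t^2\|\nabla u\|_2^2\le\|xg\|_2^2 .
$$
So $v=e^{-i|x|^2/4t}u(t)$ belongs to $H^1(\R^2)$, with $\|v\|_2=\|g\|_2$ and
$\|\nabla v\|_2\le R\|g\|_2/(2t)$. The lemma follows from the
Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|v\|_m\le C\|v\|_2^{2/m}\|\nabla v\|_2^{1-2/m},
\end{equation}
because $|v|=|u(t)|$.
\end{proof}

\begin{proposition}\label{Pstr}
Let $2<q,m<\infty$ and $\theta=\frac1q+\frac2m<\frac12$. For
$f\in H^1_0(\Omega)$,
$$
\|U(t)f\|_{L^q(\R;L^m)}\le C\|f\|_2^{\theta}\,\|f\|_{H^1}^{1-\theta}.
$$
\end{proposition}

\begin{proof}
By density and homogeneity, let $f\in C_c^\infty(\Omega)$ and $\|f\|_2=1$, and
put $N=\|f\|_{H^1}\ge1$. Then $\|f\|_{H^s(\R^2)}\le N^s$ for $0\le s\le1$. Fix
a disc $B$ and $\chi\in C_c^\infty(B)$ with $\chi=1$ near $\Sigma$. Let
$w=e^{it\Delta}f$ be the free solution, and let
$G=2\nabla\chi\cdot\nabla w+w\Delta\chi$, so that
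$G(t)\in C_c^\infty(\Omega\cap B)$. The function $(1-\chi)w$ vanishes near
$\Sigma$, and $(i\partial_t+\Delta)((1-\chi)w)=-G$. Duhamel's formula on
$\Omega$ therefore gives
$$
U(t)f=(1-\chi)w(t)+U(t)(\chi f)-i\int_0^tU(t-s)G(s)\,ds.
$$
We show that each term is $O(N^{1-\theta})$ in $L^q_tL^m_x$.

For the first this is \eqref{str}, since $0<1-\frac2q-\frac2m<1-\theta$.

For the second, \eqref{gn} and Lemma \ref{Ldec} give
$$
\|U(t)(\chi f)\|_m\le C\min(N,|t|^{-1})^{1-2/m}.
$$
As $1-\frac2m>\frac1q$, the right side has $L^q_t$ norm $CN^{1-\theta}$.

For the third, note that $\|\nabla w(t)\|_{L^2(B)}$ is $O(N^{1/2})$ in $L^2_t$
by \eqref{kato}, and is at most $N$ for all $t$. It is thus $O(N^{1-\theta})$
in $L^{1/\theta}_t$. Also $\|w(t)\|_{L^2(B)}$ is $O(1)$ in $L^{1/\theta}_t$,
by H\"older's inequality on $B$ and \eqref{str} with $s=0$ and time exponent
$1/\theta>2$. Hence $\|G\|_{L^{1/\theta}_tL^2_x}\le CN^{1-\theta}$. By Lemma
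\ref{Ldec},
$$
\Big\|\int_0^tU(t-s)G(s)\,ds\Big\|_m
\le C\int_\R\frac{\|G(s)\|_2}{|t-s|^{1-2/m}}\,ds .
$$
Since $\frac1q=\theta-\frac2m$, the Hardy--Littlewood--Sobolev inequality says
that this convolution maps $L^{1/\theta}(\R)$ to $L^q(\R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlin}]
Choose $m<\infty$ so large that $\theta=\frac1q+\frac2m<\frac12$, and write
$$
(1-S_\tau)f=\int_0^\tau S_{s/2}f_s\,ds,\qquad f_s=-\Delta_\Omega S_{s/2}f.
$$
For $0<s\le1$ the spectral theorem gives $\|f_s\|_2\le Cs^{-1/2}\|f\|_{H^1}$
and $\|f_s\|_{H^1}\le Cs^{-1}\|f\|_{H^1}$. The operators $U(t)$ and $S_{s/2}$
commute, so \eqref{heat} and Proposition \ref{Pstr} yield
$$
\|U(t)S_{s/2}f_s\|_{L^q_tL^\infty_x}
\le Cs^{-\frac1m-\frac\theta2-(1-\theta)}\|f\|_{H^1}
=Cs^{\frac1{2q}-1}\|f\|_{H^1}.
$$
Integration in $s$ proves \eqref{lin2}. For \eqref{lin1}, take $\tau=1$ and
bound the remaining part by $\|S_1U(t)f\|_\infty\le C\|U(t)f\|_m$ and
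Proposition \ref{Pstr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
First let $u$ be regular, and let $K\ge1$ satisfy $M+2E\le K^2$, so that
$\|u(t)\|_{H^1}\le K$ on $I$. We claim that
\begin{equation}\label{apriori}
\int_I\|u(t)\|_\infty^{p-1}dt\le C(K).
\end{equation}
Put $q=(p+1)/2$ and $k=p+3$. Since $p>3$, we have $2<q<p-1<k$.

Let $J\subset I$ be a compact interval with $\int_J\|u\|_\infty^{p-1}dt=1$. By
\eqref{tame}, $\|F(u)\|_{L^1(J;H^1_0)}\le CK$. Duhamel's formula from the left
endpoint of $J$, Minkowski's inequality and Theorem \ref{Tlin} give
$$
\|u\|_{L^q(J;L^\infty)}\le CK,\qquad
\|(1-S_\tau)u\|_{L^k(J;L^\infty)}\le CK\tau^{\frac1{2k}}.
$$
By H\"older's inequality in time, with some $\gamma=\gamma(p)\in(0,1)$,
$$
1=\|u\|_{L^{p-1}(J;L^\infty)}\le(CK)^{1-\gamma}\|u\|_{L^k(J;L^\infty)}^\gamma .
$$
Thus there is $\delta=\delta(K)>0$ such that, for all $0<\tau\le1$,
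$$
2\delta\le\|u\|_{L^k(J;L^\infty)}
\le CK\tau^{\frac1{2k}}+C\tau^{-1}\|\mu\|_{L^k(J)},
$$
where we used \eqref{heat} to estimate $S_\tau u$. Choose $\tau=\tau(K)$ so
that the first term on the right is at most $\delta$. Then
$\int_J\mu^kdt\ge c(K)>0$. By Theorem \ref{Tmor}, $I$ contains at most
$CK^4/c(K)$ such intervals with disjoint interiors. Since $\|u(t)\|_\infty$ is
continuous, this proves \eqref{apriori}. In particular $I=\R$.

If $u$ and $v$ are two solutions in the class of the theorem, then
\eqref{duh}, the bound $|F(a)-F(b)|\le p(|a|^{p-1}+|b|^{p-1})|a-b|$ and
Gronwall's lemma give
\begin{equation}\label{lip}
\sup_t\|u(t)-v(t)\|_2\le\|u(0)-v(0)\|_2
\exp\Big(p\int_\R\big(\|u\|_\infty^{p-1}+\|v\|_\infty^{p-1}\big)dt\Big).
\end{equation}
This proves uniqueness.

Now let $u_0\in H^1_0(\Omega)$, and approximate it in $H^1$ by data in
$C_c^\infty(\Omega)$ of no larger norm. By Sobolev embedding, the
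corresponding regular solutions $u^{(l)}$ admit a common $K$ depending only on
$p$ and $\|u_0\|_{H^1}$. By \eqref{apriori} and \eqref{lip} they converge in
$L^2$, uniformly in $t\in\R$, to some $u$. By \eqref{gn} they also converge
uniformly in $L^{2p}$, so $u$ satisfies \eqref{duh}. For every $t$ we have
$u(t)\in H^1_0$, $\|u(t)\|_{H^1}\le K$ and
$\|u(t)\|_\infty\le\liminf_l\|u^{(l)}(t)\|_\infty$. Fatou's lemma gives
\eqref{apriori} for $u$, and then $F(u)\in L^1(\R;H^1_0)$ by \eqref{tame}.
Consequently
$$
U(-t)u(t)=u_0-i\int_0^tU(-s)F(u(s))\,ds
$$
is continuous in $H^1_0$ and has limits $u_\pm$ in $H^1_0$ as $t\to\pm\infty$.
As $U(t)$ is a unitary group on $H^1_0$, we obtain $u\in C(\R;H^1_0)$, the
scattering statement, and the uniqueness of $u_\pm$.
\end{proof}

\begin{remark}
The star--shaped hypothesis was used once, to drop the boundary term in Lemma
\ref{Lvir}. The argument bypasses, and does not recover, two auxiliary results
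of \cite{PV} that are of independent interest: the $L^2_{t,x}$ bound on
$(-\Delta)^{1/4}|u|^2$ and the scale invariant $L^4_tL^8_x$ estimate for the
linear flow.
\end{remark}

\end{document}
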